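\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Full}{\mathrm{Full}}
\newcommand{\FR}{\mathit{FR}}
\newcommand{\sd}{\bigtriangleup}

\begin{document}

\title[A short proof of weak density of orbit equivalence classes]
{A short proof of weak density of orbit equivalence classes for free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moriyama proved that every free, probability-measure-preserving action of a free product of infinite abelian groups has a weakly dense orbit equivalence class. We give a short, self-contained proof that needs no Rohlin lemma and no ergodic theorem. It applies to every countable free product of amenable groups in which at least one factor is infinite.
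\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the position of an orbit equivalence class in the space of probability-measure-preserving (p.m.p.) actions of a countable group. We first fix notation and recall the earlier results. A general reference is \cite{ke}.

Fix a non-atomic standard probability space $(X,\mu)$, and write $\Aut(X,\mu)$ for the group of its automorphisms modulo null sets. This is a topological group in the \textit{weak topology}, in which $R_n\to R$ means that $\mu(R_nA\sd RA)\to 0$ for every Borel set $A$. For a countable group $G$, the space $A(G,X,\mu)$ of p.m.p.\ actions consists of the homomorphisms $\alpha\colon G\to\Aut(X,\mu)$, $g\mapsto g^\alpha$, with the topology of pointwise convergence. The essentially free actions form the subset $\FR(G,X,\mu)$. We always represent a p.m.p.\ action by a Borel action defined at every point of $X$. The \textit{orbit equivalence class} $[\alpha]_\mathit{OE}$ consists of the actions $R\alpha'R^{-1}$, where $R\in\Aut(X,\mu)$ and $\alpha'\in A(G,X,\mu)$ has the same orbits as $\alpha$ almost everywhere.

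The first density theorem for these classes beyond amenable groups is due to Bowen:

\begin{theorem}[{\cite[Theorem 1.1]{bo}}]\label{thm-bowen}
If $G$ is a countable free group, then $[\alpha]_\mathit{OE}$ is weakly dense in $A(G,X,\mu)$ whenever $\alpha\in\FR(G,X,\mu)$.
\end{theorem}

Bowen also showed that this fails for several classes of groups with rigid Bernoulli actions, and he asked for which groups it holds \cite[Theorem 1.2 and Question 1]{bo}. Moriyama found further examples:

\begin{theorem}[{\cite[Theorem 1.3]{mo}}]\label{thm-moriyama}
The conclusion of Theorem \ref{thm-bowen} holds if $G$ is the free product of a finite or countable family of countably infinite abelian groups.
\end{theorem}

Our purpose is to give a simpler proof of Theorem \ref{thm-moriyama}. The argument does not use commutativity and needs only one infinite factor, so we state the result as follows:

\begin{theorem}\label{thm-main}
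Let $G=G_1\ast G_2\ast\cdots$ be the free product of a finite or countable family of countable amenable groups, with $G_1$ infinite. Then $[\alpha]_\mathit{OE}$ is weakly dense in $A(G,X,\mu)$ whenever $\alpha\in\FR(G,X,\mu)$.
\end{theorem}

The proof in \cite{mo} combines the Ab\'ert--Weiss theorem \cite{aw}, the ergodic decomposition, the mean ergodic theorem, the density of free ergodic actions of amenable groups, a strengthening of the Ornstein--Weiss Rohlin lemma for tiles \cite{ow}, and a comparison of two towers following Foreman--Weiss \cite{fw}. We use none of these. In Section 2, one explicit random formula gives a map $X\to X$ that is both almost equivariant and almost equidistributed. Its verification needs only F\o lner's condition, Fubini's theorem and the variance of a sum of independent variables. In Section 3, a greedy matching replaces such maps by automorphisms, and conjugating the free factors by these automorphisms proves the theorem.

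Several ideas are borrowed. The plan of finding an equidistributed partition and then rearranging points within orbits is that of \cite{bo} and \cite{mo}. Independent random labels on the pieces of a partition are used in \cite{aw}, and our partition is a standard Borel coloring as in \cite{kst}. Selecting the smallest label in a finite set is Broder's min-wise hashing \cite{br}. For another random construction with F\o lner sets see \cite{et}, and for almost equivariant maps in the amenable setting see \cite[Lemma 7.1]{td}. The matching is the classical exhaustion argument of Hopf \cite{ho} and Dye \cite{dy}. Finally, while \cite{bo} and \cite{mo} rearrange each factor along its own orbits, we move all factors along the orbits of $G_1$. This is a form of edge sliding \cite{mt} (see also \cite{ag}). Wr\'obel \cite[\S 2.2]{wr} slides along one generator of a free group in a similar way, in order to construct totally weak mixing actions.

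The infinite factor is essential to our argument. Like that of \cite{mo}, it does not cover $\mathit{PSL}(2,\Z)$.

\section{A lemma on almost equivariant maps}

In this section we construct the maps from which the approximating action will be built. For Borel maps $p,q$ on $X$, we abbreviate $\mu(\{\,x\in X\mid p(x)\neq q(x)\,\})$ to $\mu(p\neq q)$. The map $\theta$ below is not required to be injective or to preserve $\mu$.

\begin{lemma}\label{lem-map}
Let $G$ be a countable group, $\alpha\in\FR(G,X,\mu)$ and $\beta\in A(G,X,\mu)$. Let $H$ be an infinite subgroup of $G$, and let $F$ be a finite subset of some amenable subgroup of $G$. Then for every Borel map $\phi$ from $X$ to a finite set $\A$ and every $\delta>0$, there is a Borel map $\theta\colon X\to X$ with the following properties:
\begin{enumerate}
\item For every $g\in F$, we have $\mu(\theta\circ g^\alpha\neq g^\beta\circ\theta)<\delta$.
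\item For every $a\in\A$ and every $\alpha|H$-invariant Borel set $W\subset X$, we have
\[
\bigl|\mu(W\cap(\phi\circ\theta)^{-1}(a))-\mu(W)\,\mu(\phi^{-1}(a))\bigr|<\delta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose non-empty finite sets $T\subset G$ and $K\subset H$ such that
\begin{equation}\label{eq-TK}
\sum_{g\in F}\frac{|T\sd Tg|}{|T|}<\frac{\delta}{2},\qquad \frac{|\A|}{\sqrt{|K|}}<\frac{\delta}{2},
\end{equation}
and the sets $Th$, $h\in K$, are pairwise disjoint. The set $T$ is given by F\o lner's condition. The elements of $K$ can then be picked one at a time, because $H$ is infinite and each chosen $h$ excludes only the finite set $T^{-1}Th$. Put $L=T\cup TF\cup TK$, and let $X_0$ be the invariant conull Borel set on which $\alpha$ is free.

\smallskip
\textit{Construction.} Let $\{O_n\}_{n\in\N}$ be a base for a Polish topology inducing the Borel structure of $X$. For $x\in X_0$, let $c(x)$ be the least $n$ such that $O_n$ contains $x$ but none of the finitely many points $g^\alpha x$ with $g\in LL^{-1}\setminus\{e\}$. Then $c$ is Borel, and for each $x\in X_0$ the numbers $c(l^\alpha x)$, $l\in L$, are distinct.

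Take mutually independent random variables $u_n$ and $y_n$, $n\in\N$, where $u_n$ is uniform in $[0,1]$ and $y_n\in X$ has law $\mu$. After discarding a null event, the $u_n$ are distinct. Label each $x\in X_0$ by $u(x)=u_{c(x)}$ and $y(x)=y_{c(x)}$. For fixed $x$, the labels of the points $l^\alpha x$, $l\in L$, are thus independent. Let $t(x)$ be the element $t\in T$ for which $u(t^\alpha x)$ is smallest, and define
\[
\theta(x)=(t(x)^{-1})^\beta\, y(t(x)^\alpha x).
\]
Outside $X_0$, put $\theta(x)=x$. Then $\theta(x)$ is jointly Borel in $x$ and $(u_n,y_n)_{n\in\N}$. We make two estimates at a fixed point $x\in X_0$.

\smallskip
\textit{Equivariance.} Let $g\in F$. The element $s\in T\cup Tg$ for which $u(s^\alpha x)$ is smallest is uniformly distributed in $T\cup Tg$. If it lies in $T\cap Tg$, then $t(x)=s$ and $t(g^\alpha x)=sg^{-1}$, so that $\theta(g^\alpha x)=(gs^{-1})^\beta y(s^\alpha x)=g^\beta\theta(x)$. Hence
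\begin{equation}\label{eq-equivariance}
\mathbb P\bigl(\theta(g^\alpha x)\neq g^\beta\theta(x)\bigr)\leq\frac{|T\sd Tg|}{|T|}.
\end{equation}

\smallskip
\textit{Equidistribution.} Condition on $(u_n)_{n\in\N}$. This fixes $t_h=t(h^\alpha x)$ for each $h\in K$. The elements $t_hh\in Th$ of $L$ are distinct and $\beta$ preserves $\mu$, so the points
\[
\theta(h^\alpha x)=(t_h^{-1})^\beta\, y((t_hh)^\alpha x),\qquad h\in K,
\]
are independent with law $\mu$. Therefore, for each $a\in\A$, the random variable
\[
D_a(x)=\frac{1}{|K|}\sum_{h\in K}1_{\phi^{-1}(a)}(\theta(h^\alpha x))-\mu(\phi^{-1}(a))
\]
has mean zero and variance at most $1/|K|$. In particular,
\begin{equation}\label{eq-variance}
\mathbb E\,|D_a(x)|\leq \frac{1}{\sqrt{|K|}}.
\end{equation}

\smallskip
By (\ref{eq-TK})--(\ref{eq-variance}) and Fubini's theorem, the sum
\[
\sum_{g\in F}\mu(\theta\circ g^\alpha\neq g^\beta\circ\theta)+\sum_{a\in\A}\int_X|D_a|\,d\mu
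\]
has expectation less than $\delta$. Fix an outcome for which the sum is less than $\delta$. Then (1) holds. So does (2), because the invariance of $W$ shows that the difference in (2) equals $\int_W D_a\,d\mu$.
\end{proof}

\section{Proof of the Main Theorem}

For a p.m.p.\ action $\eta$ of a countable group $H$, the \textit{full group} $\Full(\eta)$ is the group of all $S\in\Aut(X,\mu)$ such that $Sx\in H^\eta x$ for almost every $x$. The remaining ingredient is the following approximate form of Hopf equivalence.

\begin{lemma}\label{lem-match}
Let $\eta\in A(H,X,\mu)$, let $p,q$ be Borel maps from $X$ to a finite set $\A$, and let $\delta>0$. Suppose that
\[
\mu(W\cap p^{-1}(a))-\mu(W\cap q^{-1}(a))\leq\delta
\]
for every $a\in\A$ and every $\eta$-invariant Borel set $W$. Then some $S\in\Full(\eta)$ satisfies $\mu(q\circ S\neq p)\leq|\A|\delta$.
\end{lemma}

\begin{proof}
Enumerate $H$ as $h_1,h_2,\ldots$ and build a partial injection $S$ in steps, starting from the empty map. At step $n$, put $Sx=h_n^\eta x$ for every $x$ such that $x$ is not yet in the domain, $h_n^\eta x$ is not yet in the range, and $q(h_n^\eta x)=p(x)$. The result is a measure-preserving Borel bijection $S\colon X\setminus U\to X\setminus V$, for some Borel sets $U$ and $V$, which keeps each point in its orbit and satisfies $q\circ S=p$.

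Fix $a\in\A$, and let $W$ be the union of the orbits that meet $U\cap p^{-1}(a)$. Then $W$ misses $V\cap q^{-1}(a)$, since a pair $x\in U\cap p^{-1}(a)$, $h_n^\eta x\in V\cap q^{-1}(a)$ would have been matched at step $n$. Thus $S$ maps $(W\cap p^{-1}(a))\setminus U$ onto $W\cap q^{-1}(a)$, and
\[
\mu(U\cap p^{-1}(a))=\mu(W\cap p^{-1}(a))-\mu(W\cap q^{-1}(a))\leq\delta.
\]
Summing over $a$ gives $\mu(U)\leq|\A|\delta$.

Now extend $S$ by running through $h_1,h_2,\ldots$ once more, this time without the condition involving $p$ and $q$. The same computation, with constant maps in place of $p$ and $q$, shows that the domain becomes conull. The range has the same measure, so the extension belongs to $\Full(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\alpha\in\FR(G,X,\mu)$ and $\beta\in A(G,X,\mu)$. Since the factors generate $G$ and $\Aut(X,\mu)$ is a topological group, convergence in $A(G,X,\mu)$ can be tested on elements of the factors. It therefore suffices, given finite sets $F_i\subset G_i$ for $1\leq i\leq k$, Borel sets $A_1,\ldots,A_n\subset X$ and $\varepsilon>0$, to find $\gamma\in[\alpha]_\mathit{OE}$ such that
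\begin{equation}\label{eq-goal}
\mu(g^\gamma A_j\sd g^\beta A_j)<\varepsilon\qquad(g\in F_1\cup\cdots\cup F_k,\ 1\leq j\leq n).
\end{equation}
Take a Borel map $\phi$ from $X$ to a finite set $\A$ such that each of these sets $A_j$ and $g^\beta A_j$ is a union of fibers of $\phi$, and put $\delta=\varepsilon/(7|\A|)$. For each $i\leq k$, apply Lemma \ref{lem-map} with $H=G_1$ and $F=F_i$ to obtain $\theta_i$, and put $\psi_i=\phi\circ\theta_i$.

\smallskip
\textit{Definition of $\gamma$.} By Lemma \ref{lem-map} (2), the numbers $\mu(W\cap\psi_i^{-1}(a))$ and $\mu(W\cap\psi_1^{-1}(a))$ differ by less than $2\delta$ whenever $W$ is $\alpha|G_1$-invariant. For $2\leq i\leq k$, Lemma \ref{lem-match} thus gives $S_i\in\Full(\alpha|G_1)$ with
\[
\mu(\psi_1\circ S_i\neq\psi_i)\leq 2|\A|\delta.
\]
For $i=1$ and for $i>k$, let $S_i$ be the identity. Taking $W=X$ in Lemma \ref{lem-map} (2), we also see that $\mu(\psi_1^{-1}(a))$ and $\mu(\phi^{-1}(a))$ differ by less than $\delta$. Hence Lemma \ref{lem-match}, applied to any ergodic action of $\Z$ on $(X,\mu)$, gives $R\in\Aut(X,\mu)$ with $\mu(\phi\circ R\neq\psi_1)\leq|\A|\delta$. The automorphisms $R_i=RS_i$ then satisfy
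\begin{equation}\label{eq-Ri}
\mu(\phi\circ R_i\neq\phi\circ\theta_i)\leq 3|\A|\delta\qquad(1\leq i\leq k).
\end{equation}
Since $G$ is a free product, we can define $\gamma\in A(G,X,\mu)$ by
\[
g^\gamma=R_i\,g^\alpha R_i^{-1}\qquad\text{for all $i$ and all $g\in G_i$.}
\]

\smallskip
\textit{Orbit equivalence.} The action $\alpha'=R^{-1}\gamma R$ agrees with $\alpha$ on $G_1$, so every $S_i$ lies in both $\Full(\alpha)$ and $\Full(\alpha')$. For $g\in G_i$, it follows that
\[
g^{\alpha'}=S_i\,g^\alpha S_i^{-1}\in\Full(\alpha)\qquad\text{and}\qquad g^{\alpha}=S_i^{-1}g^{\alpha'}S_i\in\Full(\alpha').
\]
Thus $\alpha$ and $\alpha'$ have the same orbits almost everywhere, and $\gamma\in[\alpha]_\mathit{OE}$.

\smallskip
\textit{Approximation.} Let $g\in F_i$, and write $A=A_j$ and $B=g^\beta A_j$. At every point $x$ with $\theta_i(g^\alpha x)=g^\beta\theta_i(x)$, the conditions $x\in\theta_i^{-1}A$ and $g^\alpha x\in\theta_i^{-1}B$ are equivalent. So $\mu(g^\alpha\theta_i^{-1}A\sd\theta_i^{-1}B)<\delta$ by Lemma \ref{lem-map} (1). Since $A$ and $B$ are unions of fibers of $\phi$, inequality (\ref{eq-Ri}) yields
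\begin{align*}
\mu(g^\gamma A\sd B)&=\mu(g^\alpha R_i^{-1}A\sd R_i^{-1}B)\\
&\leq\mu(R_i^{-1}A\sd\theta_i^{-1}A)+\mu(g^\alpha\theta_i^{-1}A\sd\theta_i^{-1}B)+\mu(\theta_i^{-1}B\sd R_i^{-1}B)\\
&<3|\A|\delta+\delta+3|\A|\delta\leq\varepsilon.
\end{align*}
This is (\ref{eq-goal}).
\end{proof}

Since abelian groups are amenable, Theorem \ref{thm-moriyama} follows, and with it Theorem \ref{thm-bowen}.

\begin{thebibliography}{99}

\bibitem{aw} M. Ab\'ert and B. Weiss, \textit{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems \textbf{33} (2013), 323--333.

\bibitem{ag} A. Alvarez and D. Gaboriau, \textit{Free products, orbit equivalence and measure equivalence rigidity}, Groups Geom. Dyn. \textbf{6} (2012), 53--82.

\bibitem{bo} L. Bowen, \textit{Weak density of orbit equivalence classes of free group actions}, Groups Geom. Dyn. \textbf{9} (2015), 811--830.

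\bibitem{br} A. Z. Broder, \textit{On the resemblance and containment of documents}, in: Compression and Complexity of Sequences 1997, IEEE Computer Society, 21--29.

\bibitem{dy} H. A. Dye, \textit{On groups of measure preserving transformations. I}, Amer. J. Math. \textbf{81} (1959), 119--159.

\bibitem{et} G. Elek and \'A. Tim\'ar, \textit{Quasi-invariant means and Zimmer amenability}, arXiv:1109.5863.

\bibitem{fw} M. Foreman and B. Weiss, \textit{An anti-classification theorem for ergodic measure preserving transformations}, J. Eur. Math. Soc. \textbf{6} (2004), 277--292.

\bibitem{ho} E. Hopf, \textit{Theory of measure and invariant integrals}, Trans. Amer. Math. Soc. \textbf{34} (1932), 373--393.

\bibitem{ke} A. S. Kechris, \textit{Global aspects of ergodic group actions}, Math. Surveys Monogr. 160, Amer. Math. Soc., Providence, RI, 2010.

\bibitem{kst} A. S. Kechris, S. Solecki and S. Todorcevic, \textit{Borel chromatic numbers}, Adv. Math. \textbf{141} (1999), 1--44.

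\bibitem{mt} B. D. Miller and A. Tserunyan, \textit{Edge sliding and ergodic hyperfinite decomposition}, arXiv:1704.06019.

\bibitem{mo} T. Moriyama, \textit{Weak density of orbit equivalence classes and free products of infinite abelian groups}, Proc. Amer. Math. Soc. \textbf{148} (2020), 315--324; arXiv:1902.07886.

\bibitem{ow} D. S. Ornstein and B. Weiss, \textit{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

\bibitem{td} R. D. Tucker-Drob, \textit{Weak equivalence and non-classifiability of measure preserving actions}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 293--336; arXiv:1202.3101.

\bibitem{wr} K. Wr\'obel, \textit{Orbit equivalence and total weak mixing of free group actions}, arXiv:2608.20165.

\end{thebibliography}

\end{document}
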